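\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\coker}{coker}

\title{Sharp slice genus bound in every homology class of $DTS^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Manolescu--Willis $s$-invariant of a knot in $\RP^3$ bounds the genus of its slice surfaces in $DTS^2$ in every homology class, as conjectured by Ren. The bound is attained in every class and every genus. The proof determines the rational deformed Khovanov homology of any number of fibers of $\RP^3\to S^2$, which also answers a question of Ren.
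\end{abstract}

\maketitle

\section{Introduction}
The $s$-invariant, which Rasmussen \cite{Ras} extracted from Khovanov homology \cite{Kho}, satisfies $2g(\Sigma)\ge|s(K)|$ whenever a knot $K\subset S^3$ bounds a connected oriented surface $\Sigma\subset B^4$. (All surfaces here are smooth, compact and properly embedded.) It has been extended to null-homologous links in $S^1\times S^2$ by Manolescu--Marengon--Sarkar--Willis \cite{MMSW}, and to links in $\RP^3$ by Manolescu--Willis \cite{MW}.

The manifolds $S^1\times S^2$, $S^3$, $\RP^3$ bound the disk bundles $D(m)$ over $S^2$ of Euler number $m=0,1,2$, the last of which is the tangent disk bundle $DTS^2$. If $\Sigma\subset D(m)$ is connected, oriented and null-homologous, with boundary a knot $K$, then
$$2g(\Sigma)\ge-s(K).$$
For $m=0,1$ this is due to \cite{MMSW}. For $m=2$ it was conjectured in \cite{MW} and is the main theorem of Ren \cite{RenD}. Du \cite{Du} recently extended it to null-homologous surfaces in boundary sums of these three bundles.

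Now let $\Sigma$ have any class $d\in H_2(D(m),\partial D(m))\cong\Z$, so that $d$ is its intersection number with the zero section. For $m=1$, Ren \cite{RenL} proved $2g(\Sigma)\ge-s(K)-d^2+|d|$. For $m=2$, he conjectured $2g(\Sigma)\ge-s(K)-d^2/2$ and proved it when $|d|\le3$ \cite{RenD}. To our knowledge no further case was known. We prove the whole conjecture, in its optimal form.

\begin{Thm*}
Let $\Sigma\subset DTS^2$ be a connected oriented surface of class $d$ whose boundary is a knot $K\subset\RP^3$. Then
\begin{equation}\label{eq:main}
2g(\Sigma)\ge-s(K)-\left\lfloor\frac{d^2}{2}\right\rfloor.
\end{equation}
For every $d\in\Z$ and $g\ge0$, equality holds for some pair $(\Sigma,K)$ of class $d$ and genus $g$.
\end{Thm*}

The inequality extends to links, and to connected sums with $\CP^2$. We write $\bar L$ for the mirror image of $L$.

\begin{Prop}\label{prop:adj}
Let $\Sigma\subset DTS^2\#k\CP^2$ be a nonempty oriented surface without closed components, with boundary $L\subset\RP^3$. Let $d$ be its intersection number with the zero section, and $d_1,\dots,d_k$ those with the lines $\CP^1$ in the $k$ summands. Then
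$$s(\bar L)\le1-\chi(\Sigma)+\left\lfloor\frac{d^2}{2}\right\rfloor+\sum_{i=1}^k(d_i^2-|d_i|).$$
\end{Prop}

Both statements come from a calculation for the positive link $T_n\subset\RP^3$ formed by $n$ fibers of a circle bundle $\RP^3\to S^2$. As in \cite{RenD}, let $Kh'$ denote the deformed Khovanov homology from which the Lee spectral sequence starts. Ren found the rank of $Kh'(T_n)$ in two homological degrees at or near the top. We find it in all bidegrees.

\begin{Prop}\label{prop:Kh}
Define $w_n\in\Z[a,b]$ by $w_0=1$, $w_1=1+b^2$, $w_2=1+a+b^2$, $w_3=(1+a^2)(1+b^2)$ and
$$w_n=(1+a^{n-1})\,w_{n-2}+a^{n-2}b^3\,w_{n-4}\qquad(n\ge4).$$
With $h$ the homological and $j$ the quantum degree,
$$\sum_{h,j}\operatorname{rank}Kh'^{\,h,j}(T_n)\,a^hb^{\,j-h-\lfloor n^2/2\rfloor+n}=\sum_{k=0}^{\lfloor n/2\rfloor}\left(\binom nk-\binom n{k-1}\right)a^{k(n-k)}b^{2k}\,w_{n-2k}.$$
\end{Prop}

Section~\ref{sec:reduce} derives the theorem and Proposition~\ref{prop:adj} from the $s$-invariants of $T_n$ with its various orientations. Section~\ref{sec:s} computes these and proves Proposition~\ref{prop:Kh}. It ends with a positive answer to the question on saddle maps posed in \cite[Section~3.3]{RenD}.

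\section{Reduction to links of fibers}\label{sec:reduce}
We follow the reduction of \cite{MMSW,MW} as it is set out in \cite[Section~2]{RenD}, and keep the orientation conventions used there.

Draw an $(n,n)$-tangle in a disk and identify antipodal boundary points. The resulting diagram in $\RP^2$ is the \emph{projective closure} of the tangle. The link $T_n$ is the projective closure of the positive half twist
$$\tau_n=\sigma_{n-1}(\sigma_{n-2}\sigma_{n-1})\cdots(\sigma_1\cdots\sigma_{n-1}),$$
and $T_0=\emptyset$. For $n\ge1$ let $S_n$ be the projective closure of $\tau_n\sigma_{n-1}\cdots\sigma_1$, which is a knot.

For $p+q=n$, let $T(2;p,q)$ be $T_n$ with $q$ components reversed, and let $T(1;p,q)\subset S^3$ be the torus link $T(n,n)$ with $q$ components reversed. For $m=1,2$, the boundary of $p$ positively and $q$ negatively oriented fibers of $D(m)$ is $\overline{T(m;p,q)}$. In particular the choice of the $q$ components does not matter.

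We use the following facts.
\begin{enumerate}[(a)]
\item If $\Sigma\subset I\times\RP^3$ is an oriented cobordism from $L_0$ to $L_1$ and each of its components meets $L_0$, then $s(L_1)-s(L_0)\ge\chi(\Sigma)$ \cite[Theorem~1.2]{MW}.
\item For knots $K\subset\RP^3$ and $K'\subset S^3$, we have $s(\bar K)=-s(K)$ and $s(K\#K')=s(K)+s(K')$. If $K$ has a positive diagram with $c$ crossings and $r$ Seifert circles, then $s(K)=c-r+1$ \cite[Proposition~4.10, Theorems~1.5 and~1.6]{MW}.
\item If $L'$ lies in a ball disjoint from $L$, then $s(L\sqcup L')=s(L)+s(L')-1$, because the Lee complex and the Lee generator of the union are tensor products.
\item $s(T(1;p,q))=(p-q)^2-|p-q|-p-q+1$ \cite[Theorem~1.1]{RenL}.
\end{enumerate}
The remaining ingredient is proved in Section~\ref{sec:s}:
\begin{equation}\label{eq:s}
s(T(2;p,q))=\left\lfloor\frac{(p-q)^2}{2}\right\rfloor-p-q+1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:adj}]
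Let $Q_0$ be the zero section and $Q_1,\dots,Q_k$ the lines. Make $\Sigma$ transverse to each $Q_i$, with $p_i$ positive and $q_i$ negative intersections. After finger moves we may assume $p_i+q_i>0$. Remove tubular neighborhoods of the $Q_i$, and of arcs that miss $\Sigma$ and join $Q_1,\dots,Q_k$ to $Q_0$. What remains is $I\times\RP^3$, and $\Sigma$ has lost $M=\sum_i(p_i+q_i)$ disks. Read from the outer boundary inwards, the remaining surface is a cobordism from $\bar L$ to the split union
$$T=T(2;p_0,q_0)\sqcup T(1;p_1,q_1)\sqcup\dots\sqcup T(1;p_k,q_k),$$
and each of its components meets $\bar L$. By (a), $s(T)-s(\bar L)\ge\chi(\Sigma)-M$. By (c), (d) and \eqref{eq:s},
$$s(T)=\lfloor d^2/2\rfloor+\sum_{i=1}^k(d_i^2-|d_i|)-M+1.$$
Combining the two gives the claim.
\end{proof}

\begin{proof}[Proof of the theorem]
For \eqref{eq:main}, take $k=0$ in Proposition~\ref{prop:adj} and use $s(\bar K)=-s(K)$.

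For sharpness, first let $d\ge1$. The link $\overline{T_d}$ bounds $d$ fibers of $DTS^2$, and $\overline{S_d}$ is obtained from it by attaching $d-1$ oriented bands. Hence $\overline{S_d}$ bounds a disk, whose two orientations have classes $\pm d$. By (b),
$$s(S_d)=\binom d2+(d-1)-\left\lceil\frac d2\right\rceil+1=\left\lfloor\frac{d^2}2\right\rfloor,$$
so this disk gives equality in \eqref{eq:main}. For $d=0$ use a small disk bounded by a local unknot. A boundary sum with a genus $g$ Seifert surface of the torus knot $T(2,-2g-1)$ adds $2g$ to both sides of \eqref{eq:main}.
\end{proof}

\begin{Rmk}
The $s$-invariant of \cite{Du} is shown there to satisfy (a) and the split union formula, and to agree with the earlier invariants on links lying in one summand. Given those results, the same proof extends Proposition~\ref{prop:adj} to boundary sums of copies of $D(1)$ and $D(2)$, with one correction term for each summand.
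\end{Rmk}

\section{Homology and \texorpdfstring{$s$}{s}-invariants of \texorpdfstring{$T(2;p,q)$}{T(2;p,q)}}\label{sec:s}
\begin{Prop}\label{prop:s}
Formula \eqref{eq:s} holds for all $p,q\ge0$ with $p+q>0$.
\end{Prop}

Ren proved this for $|p-q|\le3$ by running the skein induction of Sto\v{s}i\'c \cite{Sto} in degrees where Khovanov and Lee homology have equal rank. He also pointed out that the general case would follow from the injectivity of a saddle map, by the argument of \cite{RenL}. We prove such an injectivity statement in all degrees at once.

Following the treatment of cables in $S^3$ by Grigsby--Licata--Wehrli \cite{GLW} and Hogancamp--Rose--Wedrich \cite{HRW}, we split the homology of $T_n$ into colored pieces $W_k$. The annular complexes of Coxeter braids, together with an isotopy from \cite{RenD}, give a recursion for these pieces. The new point is that the two unknown maps in the recursion vanish because of a grading modulo $3$ and the action of a dot.

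\subsection{The complex in \texorpdfstring{$\RP^3$}{RP3}}\label{sec:review}
We restate the complex of \cite[Section~2]{MW}, with the parameter called $s$ there set to $1$. Its signs go back to Manturov \cite{Man} and Gabrov\v{s}ek \cite{Gab}.

Let $R=\Z[t]$ and $V=R[X]/(X^2-t)$, with multiplication $\mu$, counit $\epsilon(1)=0$, $\epsilon(X)=1$, and the corresponding comultiplication $\Delta$. To a closed $1$-manifold $Z\subset\RP^2$ assign
$$C(Z)=\det(Z)\otimes\bigotimes_{c}V_c,$$
where $c$ runs over the circles of $Z$. Here $\det(Z)$ is the top exterior power of the free abelian group on these circles. Each orientation of $c$ identifies $V_c$ with $V$, and the two identifications differ by $X\mapsto-X$. The following \emph{moves} act on these modules.
\begin{itemize}
\item An isotopy acts by transport. A dot, placed at a point with a local orientation, multiplies by $X$.
\item The birth of a circle $c$ labels it by $1$ and acts on $\det$ by $\omega\mapsto c\wedge\omega$. The death of an oriented circle $c$ acts by $\epsilon$ and $c\wedge\omega\mapsto\omega$.
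\item A saddle comes with a mark on one of its four ends. Orient the two arcs before the saddle, and the two after it, so that they start at the marked end and at the opposite end. If the saddle merges $c_1,c_2$ into $c$, with $c_1$ through the marked end, it acts by $\mu$ and $c_1\wedge c_2\wedge\omega\mapsto c\wedge\omega$. If it splits $c$ into such $c_1,c_2$, it acts by $\Delta$ and $c\wedge\omega\mapsto c_1\wedge c_2\wedge\omega$. If it turns one circle into one circle, it acts by zero.
\end{itemize}
Changing the mark or orientation of a move multiplies it by a sign that does not depend on the rest of $Z$.

For a diagram $D$ with a marked end at each crossing, let $C(D)=\bigoplus_vC(D_v)$, summed over the resolutions, with differential the sum of all the saddles. The sign rules (P), (O), (C) of \cite{MW} say exactly this, with the northwest end marked. It is proved there that the differential squares to zero. Applied to diagrams with two crossings, this says that disjoint saddles anticommute. From the formulas it then follows that
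\begin{equation}\label{eq:super}
\text{disjoint Morse moves anticommute, and a dot commutes with any disjoint move.}
\end{equation}

We grade $C(D)$ without using an orientation. Let $h$ be the number of $1$-smoothings. Let $\ell$ be the number of labels $1$ minus the number of labels $X$, with $\ell(t)=-4$. The differential has degree $(1,-1)$. If $D$ is oriented, with $n_\pm$ positive and negative crossings, the usual homological and quantum degrees are
\begin{equation}\label{eq:norm}
h-n_-\qquad\text{and}\qquad h+\ell+n_+-2n_-.
\end{equation}
When $D$ is given as the projective closure of an $(n,n)$-tangle, we replace $\ell$ by the \emph{excess}
$$e=\ell+\lceil n/2\rceil,$$
and write $[\cdot]$ and $\{\cdot\}$ for upward shifts in $h$ and $e$.

Write $H(D)$ for the rational homology at $t=0$. This is $Kh'\otimes\Q$. The rational homology at $t=1$ is the Lee homology $Kh_{Lee}(D)$, which has a descending filtration by $\ell$. There is a spectral sequence from $H(D)$ to $Kh_{Lee}(D)$ whose differentials have degrees $(1,4r-1)$, $r\ge1$. By \cite{MW}, $Kh_{Lee}(D)$ has a basis $[s_{\mathfrak o}]$ indexed by the orientations of $D$. With $n_\pm$ computed for $\mathfrak o$, the class $[s_{\mathfrak o}]$ has $h=n_-$, and its filtration degree gives the $s$-invariant:
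\begin{equation}\label{eq:sdef}
s(D,\mathfrak o)=\ell([s_{\mathfrak o}])+n_+-n_-+1.
\end{equation}
Reversing all components does not change $s$.

\subsection{Cobordism maps}
Let $N$ be the twisted $I$-bundle over $\RP^2$, that is, $\RP^3$ minus a ball. Ren and Yang \cite{RY} prove functoriality of Khovanov homology in $I\times\RP^3$, with $\mathbb F_2$ coefficients for null-homologous links. We need characteristic zero, but only for cobordisms and isotopies inside $I\times N$. We derive this case from Bar-Natan's local theory \cite{BN}.

Let $B\subset\RP^2$ be a disk with an even number of chosen boundary points. The objects of Bar-Natan's category $\BN(B)$ are the crossingless tangles in $B$. Its morphisms are $R$-linear combinations of dotted cobordisms, modulo isotopy and the \emph{local relations}: a sphere is $0$, a dotted sphere is $1$, two dots are $t$, and neck cutting. Let $\M(B)$ have the same objects. Its morphisms are $R$-linear combinations of sequences of moves in $B$, two of which are identified if they act equally for every crossingless completion outside $B$.

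\begin{Lem}\label{lem:local}
There is an isomorphism $F\colon\BN(B)\to\M(B)$ that is the identity on objects and sends each elementary cobordism to plus or minus the corresponding move.
\end{Lem}
\begin{proof}
Shade the arcs of $\partial B$ alternately. Every crossingless tangle $P\subset B$ is then oriented as the boundary of its shaded region, and we only use moves whose orientations agree with this one. Fix one completion $P_0$ inside a slightly larger disk, and a generator of $\det(P\cup P_0)$ for each $P$. In the plane every saddle merges or splits, so each move $\xi$ acts on these generators by a sign $\eta(\xi)$. Put $F(\xi)=\eta(\xi)\xi$. For the completion $P_0$, this is the ordinary TQFT of $V$.

We must check that $F$ does not depend on the marks, and that it respects the exchange of distant moves, the cancellation of a birth or death against a saddle, the sliding of dots, and the local relations. Each of these identities holds for the moves up to a sign that is independent of the completion. For distant moves this is \eqref{eq:super}, and the rest are immediate from the formulas. For the completion $P_0$, each identity holds exactly for $F$, and its two sides are nonzero except in the relation that a sphere is $0$. So $\eta$ cancels all these signs, and $F$ is a functor. It is clearly full.

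For faithfulness it suffices, by delooping, to consider tangles $P,P'$ without circles. The morphisms $P\to P'$ are spanned by one cobordism made of disks, with at most one dot on each disk. Complete by the reflection $P^*$ of $P$. These spanning morphisms send the generator of $C(P\cup P^*)$ labeled only by $1$'s to the standard basis of $C(P'\cup P^*)$, up to signs. So their images under $F$ are linearly independent.
\end{proof}

The \emph{degree} of a dotted link cobordism is its Euler characteristic minus twice its number of dots.

\begin{Lem}\label{lem:functor}
Oriented dotted link cobordisms in $I\times N$ induce homotopy classes of maps between the complexes $C(D)$. These classes respect composition, isotopy rel boundary, and the local relations. They preserve the homological degree in \eqref{eq:norm} and shift the quantum degree by the degree of the cobordism. A Morse move induces $\pm(-1)^h$ times the move of Section~\ref{sec:review}. A dot induces the move given by the orientation of the link. A cobordism without closed components induces a nonzero map on Lee homology.
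\end{Lem}
\begin{proof}
\emph{Elementary maps.} The resolutions of a tangle diagram $T\subset B$ form a complex $C(T)$ over $\M(B)$. By \eqref{eq:super}, a homogeneous chain map or homotopy between such complexes extends to any completion of $T$, with crossings allowed, once the Koszul sign is inserted. For the same reason, maps supported in disjoint disks commute up to sign.

By Lemma~\ref{lem:local}, $C(T)$ is isomorphic to Bar-Natan's complex of $T$, and a Morse move corresponds to plus or minus his map. Indeed, in both cases the entries agree up to signs. A cobordism without closed components is nonzero and not torsion in $\BN(B)$, so the signs around each square are forced.

To a Reidemeister move assign a degree-preserving homotopy equivalence over $\M(B)$, where $B$ is a small disk around the move. It exists by \cite[Theorem~1]{BN}. It is unique up to sign and homotopy, because the tangles involved are \emph{simple} in the sense of \cite[Section~8]{BN}: their only degree-preserving self-equivalences are $\pm1$. A change of mark at a crossing is treated in the same way. Up to sign and homotopy, all these maps are natural under isotopies of $\RP^2$.

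\emph{Invariance up to sign.} Movies of isotopic cobordisms are related by isotopies of the base, exchanges of distant moves, and the fifteen movie moves of Carter and Saito \cite{CS}. (Their proof is a general position argument that is local on the base, so it applies to any interval bundle over a surface.) A movie move takes place in a disk $B$, and we transport it to $\BN(B)$. There each of our Reidemeister maps differs from Bar-Natan's by a self-equivalence $\psi$ of its source or target.

Except in the moves MM12 and MM14 of \cite{BN}, these tangles are simple, so $\psi\simeq\pm1$. In those two moves we may take $\psi$ to be an automorphism of a crossingless tangle with one circle, and it is composed with the birth or death of that circle. The birth or death generates the group of morphisms of its degree, so $\psi$ can only change its sign. Invariance up to sign now follows from \cite[Theorem~4]{BN}.

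In $\BN(B)$, moving a dot through a crossing changes its sign up to homotopy. The orientation given by the shading also reverses at each crossing. Hence a dot oriented by the link depends, up to homotopy, only on its component. It therefore slides freely along oriented cobordisms.

\emph{Signs.} We fix the signs using Lee homology, as in \cite[Section~7.2]{GLW} and \cite{San}. Put $t=1$, work over $\Q$, and write $\alpha=1+X$. For an oriented diagram $D$, let $\Pi$ be the product of the idempotents $\alpha/2$ over all edges of $D$, including crossingless circles. Since $(1+X)(1-X)=0$, this chain map kills every resolution but the oriented one. Its image is thus a line, which is a direct summand of the complex. It is spanned by the cycle $\alpha(D)$ that labels each Seifert circle by $\alpha$. Orient these lines arbitrarily.

For each elementary map $\phi$ of an oriented movie, $\Pi\phi\Pi$ is a nonzero map between the lines. For an isotopy or a Reidemeister move, this holds because $\phi$ is an isomorphism on homology that commutes with dots. For a dot or a Morse move it follows from
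$$X\alpha=\alpha,\quad\mu(\alpha\otimes\alpha)=2\alpha,\quad\Delta(\alpha)=\alpha\otimes\alpha,\quad\epsilon(\alpha)=1,\quad\Pi(1)=\alpha/2.$$
Choose the sign of $\phi$ so that $\Pi\phi\Pi$ is positive. If a movie has no closed components, idempotents in its intermediate frames can be slid to its ends, so $\Pi\phi\Pi$ is positive for the whole movie. This proves the last assertion of the lemma. It also shows that the two sides of each relation between movies agree with the sign $+$. The local relations hold up to sign by the formulas of Section~\ref{sec:review}, and positivity fixes their signs as well.
\end{proof}

\subsection{Satellites of the projective line}
Let $A$ be an annulus. Let $\A$ be its Bar-Natan category over $\Q$ with $t=0$, completed under finite sums, summands and degree shifts $\{\cdot\}$. Write $E^n$ for $n$ essential circles. A trivial circle is isomorphic to $\emptyset\{1\}\oplus\emptyset\{-1\}$. By a theorem of Russell \cite{Rus} (see also \cite{HRW}), the morphisms between the $E^n$ are spanned by products of $S^1$ with dotted Temperley--Lieb diagrams. Those of degree $0$ form the Temperley--Lieb category with loop value $2$, which is semisimple.

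Let $J_n$ be the image of the Jones--Wenzl projector $\pi_n$ on $E^n$. Then
\begin{equation}\label{eq:dec}
E^n\cong\bigoplus_{k=0}^{\lfloor n/2\rfloor}J_{n-2k}^{\oplus\left(\binom nk-\binom n{k-1}\right)},
\end{equation}
and a nonzero morphism of degree $0$ between two of the $J_n$ is an isomorphism.

Let $x_i$ be the dot on the $i$th circle, and put $z_n=\pi_nx_1\pi_n$, $z_0=0$. \emph{Every endomorphism of $J_n$ of degree $-2$ is a multiple of $z_n$.} Indeed, a diagram other than the identity has an innermost cup and an innermost cap. If it carries only one dot, one of these is undotted and is killed by $\pi_n$. Neck cutting writes $x_i+x_{i+1}$ as a sum of such diagrams, so all the $\pi_nx_i\pi_n$ agree up to sign.

Let $\beta_n^\pm=\sigma_{n-1}^{\pm1}\cdots\sigma_1^{\pm1}$, and let $\br{\beta_n^\pm}$ be the complex of resolutions of its annular closure. We use no grading shifts, so the differential has degree $-1$. The shape of the next lemma is known from \cite[Section~9.2]{GLW} and Gorsky--Wedrich \cite[Section~5]{GW}. We give a proof because we also need the action of a dot.

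\begin{Lem}\label{lem:cox}
For $n\ge2$ there are homotopy equivalences over $\A$
$$\br{\beta_n^+}\simeq\left[J_n\xrightarrow{f_n}J_{n-2}\{1\}\right],\qquad\br{\beta_n^-}\simeq\left[J_{n-2}\{-1\}\xrightarrow{u_n}J_n\right],$$
with terms in homological degrees $0,1$ and $n-2,n-1$ respectively. They carry a dot at a fixed point of the diagram to a chain map that acts on each term $J_k$ by $z_k$ times a nonzero scalar.
\end{Lem}
\begin{proof}
Reflecting cobordisms in time exchanges the two statements, so we treat $\beta_n^+$. Decompose each term into shifted copies of the $J_k$, and cancel the invertible entries of the differential by Gaussian elimination. Every remaining entry is a combination of diagrams that carry dots.

Apply the annular TQFT \cite{APS,GLW}. It sends a trivial circle to $\langle1,X\rangle$, in degrees $1,-1$. It sends an essential circle to $\langle v_+,v_-\rangle$, in degree $0$ and annular weights $\pm1$, and it kills dots on essential circles. So it kills the differential of the reduced complex. By \eqref{eq:dec} it sends $J_k$ to a space with weights $-k,-k+2,\dots,k$. The annular homology therefore determines the terms of the reduced complex.

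In a resolution of $\beta_n^+$, the $0$-smoothings cut the $n$ strands into consecutive blocks. Each block closes up to one circle, which is essential exactly when the block has odd size. Each edge of the cube merges two neighboring blocks. Let
$$\Lambda=\Q[v_+,v_-,y]/(v_+^2,v_-^2),$$
where $v_\pm$ have size $1$ and $y$ has size $2$. Identify the labels $v_\pm$ of a block of size $2k+1$ with $y^kv_\pm$, and the labels $1,X$ of a block of size $2k$ with $y^k,\,y^{k-1}v_+v_-$. The annular merge maps become multiplication in $\Lambda$. So the annular complex is the part of size $n$ of the reduced bar complex of $\Lambda$, and it computes that part of $\mathrm{Tor}^\Lambda(\Q,\Q)$.

For $\Q[v_\pm]/(v_\pm^2)$, the Tor groups have one class $[v_\pm|\cdots|v_\pm]$ of each length. For $\Q[y]$ they have only the empty class and $[y]$. By the K\"unneth formula, the homology in size $n$ consists of $n+1$ classes with $n$ blocks, of weights $-n,-n+2,\dots,n$, and $n-1$ classes with $n-1$ blocks, of weights $2-n,4-n,\dots,n-2$. In the latter classes the block of size $2$ is labeled $y$, so they have degree $1$. This gives the stated terms.

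The dot becomes a chain map of the form $(\lambda z_n,\lambda'z_{n-2})$. To see that the scalars are nonzero, apply the ordinary TQFT for $A\subset\mathbb R^2$. After negating $X$ on every other circle, a cup-cap becomes the identity minus a transposition, so $\pi_n$ becomes the symmetrizer. Thus $J_n$ goes to the $n$th symmetric power of $\Q[X]/(X^2)$, on which $z_n$ is a single nilpotent Jordan block of size $n+1$.

The closure of $\beta_n^+$ is an unknot. Its homology lies in homological degree $0$, and the dot acts nontrivially on it. Hence $\lambda\ne0$, and $f_n$ becomes surjective, of rank $n-1$. If $\lambda'=0$, then $f_nz_n=0$, so this rank is at most $1$ and $n=2$. In that case $z_0=0$, and we may take $\lambda'=1$.
\end{proof}

The part of $N$ over a M\"obius band is the mapping torus of the rotation of a disk by $\pi$. Identify it with $A\times I$ by a positive half twist concentrated near one radial segment of $A$. For an $(n,n)$-tangle $P$, this sends the annular closure of $P$ to the projective closure of $\tau_nP$. (For each $n$ we fix an isotopy that makes the half twist into the diagram $\tau_n$.)

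Orient each crossingless diagram in $A$, and each cobordism between such diagrams, as the boundary of its shaded region, leaving the inner boundary of $A$ unshaded. By Lemma~\ref{lem:functor}, taking $H$ of the image gives a linear functor $\Phi$ from $\A$ to vector spaces, with $\Phi(E^n)=H(T_n)$. Define
$$W_n=\Phi(J_n)\subset H(T_n).$$

With these orientations the strands of $\tau_n$ alternate in direction, so $n_-=\lfloor n^2/4\rfloor$ and $n_+-n_-=-\lfloor n/2\rfloor$. By \eqref{eq:norm}, the quantum degree minus the homological degree is $e-n$. So a morphism of degree $\delta$, from a diagram on $n'$ strands to one on $n$ strands, changes $(h,e)$ by
\begin{equation}\label{eq:deg}
\left(\lfloor n^2/4\rfloor-\lfloor n'^2/4\rfloor,\ \delta+n-n'\right).
\end{equation}
We keep the names $z_n,f_n,u_n$ for their images under $\Phi$. As morphisms between the unshifted $J_k$, all three have $\delta=-2$. Thus $z_n$ has degree $(0,-2)$, the map $f_n\colon W_n\to W_{n-2}$ has degree $(1-n,-4)$, and $u_n\colon W_{n-2}\to W_n$ has degree $(n-1,0)$.

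As in \cite{RenD}, for $0\le i<n$ let $T_n^i$ be the projective closure of $\tau_n$ with its last $n-1-i$ letters deleted. Then $T_n^{n-1}=T_n$, and $T_n^0$ is a knot.

\begin{Lem}\label{lem:ses}
For $n\ge2$ there are exact sequences of $(h,e)$-graded spaces
\begin{gather}
0\to(\coker f_n)[n]\{3\}\to H(S_n)\to\ker f_n\to0,\label{eq:plus}\\
0\to\coker u_n\to H(T_n^0)\to(\ker u_n)[n-2]\{1\}\to0.\label{eq:minus}
\end{gather}
The dot on the middle term induces on each outer term the relevant $z_k$ times a nonzero scalar. For $n\ge3$ there is also a graded isomorphism $H(T_n^0)\cong H(S_{n-2})$ commuting with the dots up to sign.
\end{Lem}
\begin{proof}
Let $\beta=\beta_n^\pm$. Filter the complex of the projective closure of $\tau_n\beta$ by the number of $1$-smoothings in $\beta$. The page $E_1$ is the sum of the $\Phi(\beta_v)$ over the resolutions of $\beta$. Up to the Koszul sign, each edge map is plus or minus the map that Lemma~\ref{lem:functor} assigns to the saddle. The edge maps anticommute around each square. The maps of Lemma~\ref{lem:functor} commute, and their composite is nonzero on Lee homology. So each square has an odd number of minus signs, and $(E_1,d_1)\cong\Phi(\br\beta)$, compatibly with the dot.

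By Lemma~\ref{lem:cox}, $E_2$ lies in two adjacent columns, so the spectral sequence stops there. This gives the two exact sequences and the action of the dot. By \eqref{eq:deg}, a summand $J_{n-2}\{\pm1\}$ in column $c$ contributes $W_{n-2}[c+n-1]\{2\pm1\}$. For $\beta_n^+$ this gives the shifts in \eqref{eq:plus}. For $\beta_n^-$ we pass to the diagram $T_n^0$ by $n-1$ Reidemeister II moves. These lower $h$ by $n-1$ and preserve $e$, which gives \eqref{eq:minus}.

The isotopy from $T_n^0$ to $S_{n-2}$ is from \cite[Section~3.2]{RenD}. The diagram $T_n^0$ consists of a free first strand and a half twist on the other $n-1$ strands. Push the free strand through the boundary of the disk. It reappears as an arc that closes off the last strand. Rewrite the half twist as $\tau_{n-2}\sigma_{n-2}\cdots\sigma_1$, and remove $\sigma_{n-2}$ by a Reidemeister I move. The result is $S_{n-2}$. Both diagrams are positive, and $S_{n-2}$ has one crossing and two strands fewer. By \eqref{eq:norm}, both $h$ and $e$ are preserved.
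\end{proof}

\subsection{Calculation of the homology and of \texorpdfstring{$s$}{s}}
Consider an $(h,e)$-graded space with an operator $z$ of degree $(0,-2)$. Call it \emph{sparse} if
\begin{itemize}
\item it vanishes when $e<0$ and when $e\equiv1\pmod3$;
\item $z$ is injective on the part with $e\equiv2\pmod3$.
\end{itemize}
Sparseness is preserved by extensions, by shifts in $h$, by the shift $\{3\}$, and by multiplying $z$ by a nonzero scalar.

\begin{Lem}\label{lem:zero}
Let $\phi$ be a homogeneous map between sparse spaces that changes $e$ by $-1$ modulo $3$ and commutes with $z$ up to a nonzero scalar. Then $\phi=0$.
\end{Lem}
\begin{proof}
If $e(v)\equiv2$, then $\phi(v)$ has $e\equiv1$ and so vanishes. If $e(v)\equiv0$, then $zv$ has $e\equiv1$ and so vanishes. Hence $z\phi(v)=0$. Since $\phi(v)$ has $e\equiv2$, it vanishes too.
\end{proof}

\begin{Lem}\label{lem:key}
Every $(W_n,z_n)$ is sparse. For $n\ge2$, the map $f_n$ is zero and the map $u_n$ is injective.
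\end{Lem}
\begin{proof}
By Lemma~\ref{lem:cox}, $f_n$ and $u_n$ commute with the operators $z$ up to nonzero scalars. Since $f_n$ changes $e$ by $-4$, Lemma~\ref{lem:zero} shows that $f_n=0$ as soon as $W_n$ and $W_{n-2}$ are sparse. We prove the other two claims by induction on $n$.

The space $W_0=\Q$ lies in degree $(0,0)$. The diagrams $T_1=S_1$ and $T_2^0$ are single circles. So $W_1$, $H(T_2^0)$ and $H(T_3^0)\cong H(S_1)$ are all $\Q[X]/(X^2)$, with $X$ in degree $(0,0)$ and $1$ in degree $(0,2)$. These spaces are sparse.

Let $n\ge2$, and assume $W_k$ is sparse for $k<n$. If $n\ge4$, then $f_{n-2}=0$, and Lemma~\ref{lem:ses} gives an exact sequence
\begin{equation}\label{eq:rec1}
0\to W_{n-4}[n-2]\{3\}\to H(T_n^0)\to W_{n-2}\to0.
\end{equation}
Thus $H(T_n^0)$ is sparse in every case. By \eqref{eq:minus}, there is a map $H(T_n^0)\to W_{n-2}$ with image $\ker u_n$ that lowers $e$ by $1$. It vanishes by Lemma~\ref{lem:zero}. So $u_n$ is injective, and \eqref{eq:minus} becomes
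\begin{equation}\label{eq:rec2}
0\to W_{n-2}[n-1]\xrightarrow{u_n}W_n\to H(T_n^0)\to0.
\end{equation}
Hence $W_n$ is sparse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Kh}]
By \eqref{eq:rec1}, \eqref{eq:rec2} and the base cases above, $w_n=\sum_{h,e}\dim W_n^{h,e}\,a^hb^e$. By \eqref{eq:dec} and \eqref{eq:deg},
\begin{equation}\label{eq:H}
H(T_n)\cong\bigoplus_{k=0}^{\lfloor n/2\rfloor}\bigl(W_{n-2k}[k(n-k)]\{2k\}\bigr)^{\oplus\left(\binom nk-\binom n{k-1}\right)}.
\end{equation}
For the positive orientation, \eqref{eq:norm} gives $j=h+e-\lceil n/2\rceil+\binom n2=h+e+\lfloor n^2/2\rfloor-n$.
\end{proof}

The passage from injectivity to the $s$-invariant follows \cite[Section~2.2]{RenL}.

\begin{proof}[Proof of Proposition~\ref{prop:s}]
We may assume $d=p-q\ge0$. Put $n=p+q$. The oriented resolution of the positive diagram $T_d$ has $h=0$ and $\lceil d/2\rceil$ circles. The lowest term $\psi$ of the Lee cycle $\alpha(T_d)$ labels all these circles by $X$, so it has degree $(0,0)$. Its class in $H(T_d)$ is nonzero, as there are no chains with $h<0$. This class lies in $W_d$, because the other summands in \eqref{eq:H} have $e\ge2$. By Lemma~\ref{lem:key},
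$$\psi'=u_nu_{n-2}\cdots u_{d+2}[\psi]\in H(T_n)$$
is nonzero. It has $e=0$ and $h=(d+1)+(d+3)+\dots+(n-1)=pq$.

The composite $u_n\cdots u_{d+2}$ is induced by a homogeneous linear combination of dotted cobordisms. By Lemma~\ref{lem:functor}, the same combination gives a filtered map of Lee complexes. The image of $\alpha(T_d)$ is a Lee cycle whose lowest term represents $\psi'$. So all differentials of the Lee spectral sequence vanish on $\psi'$. None of them hits $\psi'$, since they raise $e$ and $H(T_n)$ vanishes for $e<0$. Therefore the least filtration degree of a nonzero class in $Kh_{Lee}(T_n)$ with $h=pq$ is exactly $e=0$.

Any two strands of $\tau_n$ cross once. So the part of $Kh_{Lee}(T_n)$ with $h=pq$ is spanned by the $[s_{\mathfrak o}]$ for which $\mathfrak o$ gives $T(2;p,q)$ or its reverse. By \eqref{eq:sdef} these classes all have the same filtration degree. Since they span, it is the least one, namely $\ell=-\lceil n/2\rceil$. For such an orientation $n_+-n_-=\binom n2-2pq$, and \eqref{eq:sdef} gives
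\[s(T(2;p,q))=\left\lfloor\frac{n^2}2\right\rfloor-n-2pq+1=\left\lfloor\frac{(p-q)^2}2\right\rfloor-p-q+1.\qedhere\]
\end{proof}

\subsection{Ren's question}
Resolving the last crossing of $T_n^i$ gives an exact triangle
\begin{equation}\label{eq:tri}
H(L_n^i)\to H(T_n^i)\to H(T_n^{i-1})\to H(L_n^i),\qquad0<i<n,
\end{equation}
with gradings omitted. Its middle arrow is the saddle map. The $1$-resolution $L_n^i$ is $T_{n-2}^{i-1}$ for $i<n-1$, and is the split union of $T_{n-2}$ with a local unknot for $i=n-1$ \cite[Section~3.2]{RenD}. Ren asked whether the saddle map is always onto, and verified this for $n\le5$ \cite[Section~3.3]{RenD}.

\begin{Cor}
The saddle map $Kh'(T_n^i)\otimes\Q\to Kh'(T_n^{i-1})\otimes\Q$ is surjective for all $0<i<n$.
\end{Cor}
\begin{proof}
Define a linear form $\rho$ on symmetric Laurent polynomials by
$$\rho(y^k+y^{k-2}+\dots+y^{-k})=\dim W_k,$$
and put $\nu_n^i=\rho\bigl((y+y^{-1})^i(y^{n-i}+y^{i-n})\bigr)$. Along with surjectivity, we prove by induction on $n$ that $\dim H(T_n^i)=\nu_n^i$ for $0\le i<n$.

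By \eqref{eq:H}, $\dim H(T_n)=\rho((y+y^{-1})^n)$. This settles $i=n-1$, and hence $n=1$. For $n\ge2$, the case $i=0$ follows from \eqref{eq:rec2}. For $0<i<n$, the description of $L_n^i$ and the induction hypothesis give
$$\nu_n^i-\nu_n^{i-1}=\rho\bigl((y+y^{-1})^{i-1}(y^{n-i-1}+y^{i+1-n})\bigr)=\dim H(L_n^i).$$
By \eqref{eq:tri},
$$\dim H(T_n^i)-\dim H(T_n^{i-1})\le\nu_n^i-\nu_n^{i-1},$$
with equality exactly when the saddle map is surjective. The sum of these inequalities over $0<i<n$ is an equality, so each of them is an equality.
\end{proof}

\begin{thebibliography}{MMSW23}
\bibitem[APS04]{APS} M. M. Asaeda, J. H. Przytycki and A. S. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.
\bibitem[BN05]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.
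\bibitem[CS93]{CS} J. S. Carter and M. Saito, \emph{Reidemeister moves for surface isotopies and their interpretation as moves to movies}, J. Knot Theory Ramifications \textbf{2} (1993), 251--284.
\bibitem[Du26]{Du} A. Du, \emph{Khovanov homology in connected sums, properties and applications}, arXiv:2609.38793.
\bibitem[Gab13]{Gab} B. Gabrov\v{s}ek, \emph{The categorification of the Kauffman bracket skein module of $\RP^3$}, Bull. Aust. Math. Soc. \textbf{88} (2013), 407--422.
\bibitem[GLW18]{GLW} J. E. Grigsby, A. M. Licata and S. M. Wehrli, \emph{Annular Khovanov homology and knotted Schur--Weyl representations}, Compos. Math. \textbf{154} (2018), 459--502.
\bibitem[GW19]{GW} E. Gorsky and P. Wedrich, \emph{Evaluations of annular Khovanov--Rozansky homology}, arXiv:1904.04481.
\bibitem[HRW22]{HRW} M. Hogancamp, D. E. V. Rose and P. Wedrich, \emph{A Kirby color for Khovanov homology}, arXiv:2210.05640.
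\bibitem[Kho00]{Kho} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.
\bibitem[Man07]{Man} V. O. Manturov, \emph{Khovanov homology for virtual knots with arbitrary coefficients}, J. Knot Theory Ramifications \textbf{16} (2007), 345--377.
\bibitem[MMSW23]{MMSW} C. Manolescu, M. Marengon, S. Sarkar and M. Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023), 231--311.
\bibitem[MW23]{MW} C. Manolescu and M. Willis, \emph{A Rasmussen invariant for links in $\RP^3$}, arXiv:2301.09764.
\bibitem[Ras10]{Ras} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.
\bibitem[Ren24a]{RenL} Q. Ren, \emph{Lee filtration structure of torus links}, Geom. Topol. \textbf{28} (2024), 3935--3960.
\bibitem[Ren24b]{RenD} Q. Ren, \emph{Slice genus bound in $DTS^2$ from $s$-invariant}, Algebr. Geom. Topol. \textbf{24} (2024), 4115--4125.
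\bibitem[Rus09]{Rus} H. M. Russell, \emph{The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties}, Geom. Dedicata \textbf{142} (2009), 71--89.
\bibitem[RY25]{RY} Q. Ren and H. Yang, \emph{Intrinsic Khovanov homology in $\RP^3$}, arXiv:2510.00109.
\bibitem[San20]{San} T. Sano, \emph{Fixing the functoriality of Khovanov homology: a simple approach}, arXiv:2008.02131.
\bibitem[Sto09]{Sto} M. Sto\v{s}i\'c, \emph{Khovanov homology of torus links}, Topology Appl. \textbf{156} (2009), 533--541.
\end{thebibliography}

\end{document}
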